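\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}

\title[Convergent resonance expansions]{Convergent resonance expansions for the multipole Aharonov--Bohm Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a wave with compactly supported data, scattered by finitely many Aharonov--Bohm poles, is after a finite time locally equal to an absolutely convergent series over clusters of resonances, plus an integral along a branch cut. The clusters have bounded size, there is no remainder, and the positions and fluxes of the poles are arbitrary. If the total flux is half an odd integer, then the integral vanishes and the wave is a superposition of resonant states. The main step is a bound on the continued resolvent, polynomial in $|\lambda|$ and exponential in $|\im\lambda|$, which holds away from the resonances at every depth below the real axis. We also obtain convergent expansions for scattering by any finite number of collinear sound-soft or sound-hard strips.
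\end{abstract}
\maketitle

\section{Introduction}

We prove an exact resonance expansion for waves governed by the Aharonov--Bohm Hamiltonian \cite{ab} on $\R^2=\C$. Let
\[
P=(-i\vec\nabla-\vec A)^2,\qquad \vec A(z)=\sum_{j=1}^n\alpha_j\vec\nabla\arg(z-s_j),\qquad \beta=\alpha_1+\dots+\alpha_n,
\]
where $S=\{s_1,\dots,s_n\}$ is any set of $n\ge2$ points and $\alpha_j\in\R\setminus\Z$. The operator $P$ is taken with its Friedrichs domain $\mathcal D$.

The resolvent $R(\lambda)=(P-\lambda^2)^{-1}\colon L^2_c\to\mathcal D_{\rm loc}$ extends meromorphically from $\im\lambda>0$ to the logarithmic cover $\Lambda$ of $\C\setminus\{0\}$ \cite[Section 3]{my}. Its poles are the \emph{resonances}, and we denote the set of them by $\mathcal R$. We use two results of Christiansen, Datchev and Yang \cite[Theorems 2--4]{cdy1}. First, for $\chi\in C_c^\infty(\R^2)$, the operator $\chi R(\lambda)\chi$ is bounded near $\lambda=0$ in every sector of $\Lambda$, and resonances do not accumulate at $0$ in such a sector. Second, if $\beta$ is half an odd integer, then $R(e^{2\pi i}\lambda)=R(\lambda)$.

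We begin with the result for waves, and then state the resolvent estimate behind it.

\subsection{Wave expansions}
Let $U(t)=\sin(t\sqrt P)/\sqrt P$. When no three poles are collinear, the asymptotics of $\chi U(t)\chi$ as $t\to\infty$ were found in \cite{cdy1,cdy2}. There is a slowly decaying tail governed by $\beta$, which disappears when $\beta$ is half an odd integer, and there is an exponentially small remainder. Our first theorem replaces these asymptotics by an identity.

\begin{thm}\label{t:wave}
There is $N\in\mathbb N$ such that, for almost every $\psi\in(\pi/4,3\pi/4)$, the resonances with $-\psi<\arg\lambda<2\pi-\psi$ can be partitioned into clusters $\mathcal C_1,\mathcal C_2,\dots$, each having at most $N$ elements, with the following property. For every $\chi\in C_c^\infty(\R^2)$ there is $t_0$ such that, for all $t\ge t_0$,
\begin{equation}\label{e:main}
\begin{split}
\chi U(t)\chi={}&-i\sum_{\ell}\ \sum_{\mu\in\mathcal C_\ell}\Res_{\lambda=\mu}\big(e^{-it\lambda}\chi R(\lambda)\chi\big)\\
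&+\frac1{2\pi}\int_0^{e^{-i\psi}\infty}e^{-it\lambda}\chi\big(R(\lambda)-R(e^{2\pi i}\lambda)\big)\chi\,d\lambda .
\end{split}
\end{equation}
The sum over $\ell$ and the integral converge absolutely in the operator norm on $L^2(\R^2)$. If $\beta$ is half an odd integer, then the integral is zero.
\end{thm}

The \emph{generalized resonant states} are the elements of the ranges of the polar coefficients of $R(\lambda)$.

\begin{cor}\label{c:complete}
Let $f\in L^2(\R^2)$, and let $\chi$ and $t_0$ be as in Theorem \ref{t:wave}.
\begin{enumerate}
\item If $\beta$ is half an odd integer and $t\ge t_0$, then $\chi U(t)\chi f$ lies in the closed span of the functions $\chi\phi$, with $\phi$ a generalized resonant state.
\item For any $\beta$, if $\|\chi U(t)\chi f\|=O(e^{-Kt})$ for every $K$, then $\chi U(t)\chi f=0$ for all $t\ge t_0$.
\end{enumerate}
\end{cor}

\noindent\textbf{Remarks.} 1. The elements of a cluster near $\lambda$ are within $O(|\lambda|^{-1}e^{-|\im\lambda|})$ of one another. Thus only nearly multiple resonances are grouped. We do not know whether grouping can be avoided altogether.

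\noindent 2. After increasing $t_0$, we may differentiate \eqref{e:main} any fixed number of times in $t$. In particular this gives an expansion of $\chi\cos(t\sqrt P)\chi$. Some waiting time is necessary for that expansion, since its right side is compact, while its left side is not compact for small $t$. Our proof does not give explicit values of $N$ or $t_0$.

\noindent 3. Inserting the low energy expansions of \cite{cdy1} into the integral in \eqref{e:main} produces the power and logarithmic tails of \cite{cdy1,cdy2}.

\subsection{Resolvent estimates}
Distances and discs in $\Lambda$ refer to the flat metric lifted from $\C$. Put
\[
h(\lambda)=\log(2+|\lambda|)+|\lambda|\dist(\arg\lambda,\{0,\pi\}),\qquad \eta(\lambda)=|\lambda|\dist(\arg\lambda,[0,\pi]).
\]
On the sectors in Theorem \ref{t:wave}, $h(\lambda)$ is comparable to $\log(2+|\lambda|)+|\im\lambda|$.

\begin{thm}\label{t:res}
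For every $\Phi>0$ there are $N,C,c>0$ such that the following hold for all $\lambda\in\Lambda$ with $|\lambda|\ge1$ and $|\arg\lambda|\le\Phi$.
\begin{enumerate}
\item The orders of the poles of $R$ in the disc $D(\lambda,e^{-Ch(\lambda)})$ add up to at most $N$.
\item For every $\chi\in C_c^\infty(\R^2)$ there is $C_\chi$, independent of $\lambda$, such that
\begin{equation}\label{e:res}
\|\chi R(\lambda)\chi\|_{L^2\to L^2}\le \frac{e^{C_\chi h(\lambda)}}{\min(1,\dist(\lambda,\mathcal R))^{N}} .
\end{equation}
\item If $|\lambda|\ge C$ and $\eta(\lambda)\le c\log|\lambda|$, then $\lambda\notin\mathcal R$.
\end{enumerate}
\end{thm}

The main assertions are (1) and (2). Part (3) is an ingredient of their proof. For configurations with no three collinear poles, resonance-free regions and resolvent bounds near the real axis are due to Yang \cite{my}.

\subsection{Diffraction by strips}
A classical obstacle problem is contained in the one above.

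\begin{cor}\label{c:strips}
Let $\mathcal O$ be a finite union of disjoint closed segments on a line in $\R^2$. The expansion \eqref{e:main}, with the convergence stated in Theorem \ref{t:wave}, holds for the Dirichlet and Neumann Laplacians on $\R^2\setminus\mathcal O$.
\end{cor}

\subsection{Background and context}
Resonance expansions of waves go back to Lax and Phillips \cite{lp} and Vainberg \cite{va}; see also \cite{tz,dz}. In their usual form they are asymptotic: they use the resonances in a region near the real axis, and they have a remainder. Whether the full series converges, and whether it accounts for the whole wave, is the completeness problem for resonant states, or quasinormal modes. The positive results we know of concern problems which reduce to one dimension or are otherwise explicitly solvable; see \cite{beyer} and the review \cite{sauvan}.

The difficulty is the size of the continued resolvent. In the plane, the general method based on determinants gives bounds such as $\exp(C|\lambda|^2\log|\lambda|)$ outside small discs about the resonances (see \cite{tz,dz}). The factor $e^{-it\lambda}$ can compensate only for growth like $e^{C|\im\lambda|}$, which is what \eqref{e:res} provides.

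For several Aharonov--Bohm poles, resonances close to the real axis are studied in \cite{at,my2}. The estimates of \cite{my,cdy1} lead to the wave asymptotics of \cite{cdy2} and the Strichartz estimates of \cite{yz}. We are not aware of an earlier bound like \eqref{e:res} at unbounded depth, or an earlier convergent resonance expansion, for these operators.

The structure we exploit is known. \v S\v tov\'\i\v cek \cite{st} wrote the Green function as a sum over polygonal paths, and the formula in Section \ref{s:kernel} is a resummed form of such a series. The link between branched solutions of the Helmholtz equation and isomonodromic deformations is due to Sato, Miwa and Jimbo \cite{smj}. For the resulting differential equations see Myers \cite{myers} and Shanin \cite{sh} in the case of strips, and Bogomolny \cite{bo} in the case of two poles. Riemann--Hilbert problems like ours appear in \cite{du}, and our choice of contours follows the steepest descent method of \cite{dzh}.

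The new part of the proof is the quantitative analysis for large complex $\lambda$ in Sections \ref{s:frames} and \ref{s:res}. The use of Wronskians in Section \ref{s:frames} is suggested by Shidlovskii's lemma \cite{shid} and by Bolibruch's bound on the splitting type of a bundle with an irreducible connection \cite{anbo}. Section \ref{s:res} uses the ideal generated by Taylor coefficients, as in the work of Bautin and of Fran\c coise and Yomdin \cite{fy}.

\subsection{Plan of the paper}
In Section \ref{s:pre} we attach to each large $\lambda$ a holomorphic vector bundle of rank $n$ on the Riemann sphere $\PP$. In Section \ref{s:kernel} we bound $R(\lambda)$ in terms of a global frame of this bundle. In Section \ref{s:frames} we show that the bundle always has frames of size $e^{Ch(\lambda)}$ over $\PP\setminus\{\infty\}$ and $\PP\setminus\{0\}$, related by a Laurent polynomial of bounded degree. This places the problem in a fixed finite-dimensional family, and in Section \ref{s:res} we apply the {\L}ojasiewicz inequality there to prove Theorem \ref{t:res}. Section \ref{s:wave} contains the proofs of Theorem \ref{t:wave} and the corollaries.

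\subsection*{List of Notation}
\begin{itemize}
\item The spectral parameter: $m=-i\lambda=|m|e^{i\varphi}$. We write $h=h(\lambda)$, $\eta=\eta(\lambda)$, $\varepsilon=h/|m|$.
\item The auxiliary variable: $w=u+iv\in\C$, and $\zeta=e^w\in\PP$. Functions of $\zeta$ are identified with $2\pi i$-periodic functions of $w$.
\item Vectors are rows. Matrices act on the right, and the induced action on $\bigwedge^k\C^n$ is denoted by the same letter. Euclidean norms are denoted by $|\cdot|$.
\item The matrices $E(w)$, $\Sigma_\theta$, $B(\theta)$, $M$, $G(w)$ and the bundle $\E_m$ are defined in Section \ref{s:pre}.
\end{itemize}

\section{Preliminaries}\label{s:pre}

By a gauge transformation we may assume $0<\alpha_j<1$. In Sections \ref{s:pre}--\ref{s:res} we fix $\Phi\ge\pi$, and assume that $|\varphi|<\Phi$ and that $|m|$ is sufficiently large. Constants may depend on the poles, the fluxes, $\Phi$, and on $\chi$ when it is present, but not on $m$. We have
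\[
\eta\le h,\qquad |m||\cos\varphi|\le h,\qquad |m|^{-1}\le\varepsilon\le C.
\]
Constants and powers of $|m|$ can be absorbed into $e^{Ch}$.

\subsection{Plane waves and contours}
The function
\[
e(z,w)=\exp\big(-\tfrac m2(ze^{-w}+\bar ze^w)\big)=\exp\big(-m|z|\cosh(w-i\arg z)\big)
\]
solves $(\Delta_z-m^2)e=0$. Put $\kappa(u)=\max(-1,\min(1,u))$ and
\[
\theta(w)=v+\varphi\kappa(u),\qquad \Gamma_\theta=\{w:\theta(w)=\theta\},
\]
with $\Gamma_\theta$ oriented by increasing $u$. On $\Gamma_\theta$ we have
\begin{equation}\label{e:phase}
\re\big(m\cosh(w-i\theta)\big)\ge c|m|(\cosh u-1)-C\eta .
\end{equation}
Indeed, for $|u|\ge1$ the left side is at least $|m|\sinh|u|$. For $|u|\le1$ it is $|m|$ times
\[
\cos\varphi\cosh u\cos(\varphi u)+\sin\varphi\sinh u\sin(\varphi u).
\]
This is at least $cu^2$ when $|\varphi|\le\pi/2$, and it is Lipschitz in $\varphi$.

\subsection{Transition matrices}
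Let $\tau(z,z')=\exp(i\int_{z'}^z\vec A)$, with the integral taken along the segment. A pole at an endpoint contributes nothing to the integral. If there are poles inside the segment, let $\tau_+$, respectively $\tau_-$, be the value obtained by passing to the left, respectively the right, of all of them. A local branch of $\exp(i\int^z\vec A)$ is called a \emph{gauge factor}. Locally, the solutions of $(P+m^2)g=0$ are the products of a gauge factor and a solution of $(\Delta-m^2)g_0=0$.

Let $\Theta\subset\R$ be the discrete $2\pi$-periodic set of all arguments of the numbers $s_l-s_j$, $l\neq j$. Given $\theta\in\Theta$, write $j\prec l$ if $s_l-s_j\in(0,\infty)e^{i\theta}$. Define matrices $T_\theta^\pm$ by
\[
(T^\pm_\theta)_{jj}=e^{i\alpha_j\theta},\qquad (T_\theta^\pm)_{jl}=e^{i\alpha_j\theta}\tau_\pm(s_l,s_j)e^{\mp i\pi\alpha_l}\quad\text{if }j\prec l,
\]
with all other entries zero. If $z\in s_l+(0,\infty)e^{i\theta}$ and $(s_l,z]$ contains no pole, then
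\begin{equation}\label{e:transport}
e^{i\alpha_j\theta}\tau_\pm(z,s_j)=(T_\theta^\pm)_{jl}\,\tau(z,s_l)\qquad\text{for }j=l\text{ and for }j\prec l.
\end{equation}
Put $\Sigma_\theta=T_\theta^-(T_\theta^+)^{-1}$. The $(j,l)$ entries of $\Sigma_\theta^{\pm1}-I$ vanish unless $j\prec l$. If $j\prec l$ and no pole lies between $s_j$ and $s_l$, then a $2\times2$ computation gives
\begin{equation}\label{e:adjacent}
(\Sigma_\theta)_{jl}=2i\sin(\pi\alpha_l)\,e^{i(\alpha_j-\alpha_l)\theta}\,\tau(s_l,s_j)\ne0 .
\end{equation}

Let $B(\theta)$ be the locally constant matrix function on $\R\setminus\Theta$ which equals $I$ on one chosen component and satisfies
\begin{equation}\label{e:B}
B(\theta+0)=B(\theta-0)\Sigma_\theta,\qquad\theta\in\Theta.
\end{equation}
Set $D=\diag(e^{2\pi i\alpha_j})$. Since $\Sigma_{\theta+2\pi}=D\Sigma_\theta D^{-1}$, the function $B(\theta+2\pi)D$ also satisfies \eqref{e:B}. Hence $B(\theta+2\pi)D=M^{-1}B(\theta)$ for a constant matrix $M$. None of these matrices depends on $m$.

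Now define
\[
E(w)=\diag\big(e(s_j,w)e^{\alpha_jw}\big),\qquad G(w)=B(\theta(w))E(w),
\]
so that $G(w+2\pi i)=M^{-1}G(w)$. Across $\Gamma_\theta$, $\theta\in\Theta$, the matrix $G$ is multiplied on the right by $V_\theta=E^{-1}\Sigma_\theta E$. The entries of $V_\theta$ are $(\Sigma_\theta)_{jl}e(s_l-s_j,w)e^{(\alpha_l-\alpha_j)w}$. By \eqref{e:phase},
\begin{equation}\label{e:jump}
|V_\theta^{\pm1}(w)-I|\le Ce^{C\eta-c|m|(\cosh u-1)}\qquad\text{if }|\theta(w)-\theta|\le \frac{C}{|m|\cosh u}.
\end{equation}
In particular,
\begin{equation}\label{e:slow}
|G(w')^{-1}G(w)|\le e^{Ch}\qquad\text{if }|w-w'|\le \frac C{|m|\cosh u}.
\end{equation}

We also record the size of $E$. We have
\begin{equation}\label{e:xi}
|e(z,w)|=e^{-\re(z\bar\xi)},\qquad \xi=|m|e^{iv}\cosh(u+i\varphi),\qquad|\xi|^2=|m|^2(\sinh^2u+\cos^2\varphi).
\end{equation}
Thus, for $v$ in a bounded set,
\begin{equation}\label{e:Gsize}
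|G(w)^{\pm1}|\le\exp C\big(h+|m||\sinh u|\big).
\end{equation}

\subsection{A vector bundle and its frames}
A \emph{section} of $\E_m$ over an open subset of $\PP$ is a holomorphic row vector $y(w)$, defined on the preimage of that set under $w\mapsto e^w$, such that
\[
y(w+2\pi i)=y(w)M
\]
and such that the periodic function $yG$ is bounded near $\zeta=0$ and $\zeta=\infty$ whenever these points belong to the set. A \emph{frame} is an $n\times n$ matrix $\Psi$ whose rows are sections, and for which $X=\Psi G$ has a locally bounded inverse. Every section is then a holomorphic row vector times $\Psi$.

For $\theta\in\Theta$ consider the thin strip
\[
\Omega_\theta=\{w:0\le\theta(w)-\theta\le(|m|\cosh u)^{-1}\}.
\]
Strips with different $\theta$ are at distance at least $c$ from each other.

\begin{lem}\label{l:frames}
There are constants $K,r_0,c,C>0$ such that, with $\rho=K\sqrt\varepsilon$, the following hold.
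\begin{enumerate}
\item On the complement in $\PP$ of $\bigcup_\theta\Omega_\theta\cap\{|u|\le\rho\}$ there is a frame with $|X^{\pm1}|\le C$.
\item On each disc $|w-i\theta|<2r_0$, $\theta\in\Theta$, there is a frame with $|X^{\pm1}|\le e^{Ch}$.
\item If $\eta\le c\log|m|$, then there is a frame on all of $\PP$ with $|X^{\pm1}|\le|m|^C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde G=G$ outside the strips, and on $\Omega_\theta$ let
\[
\tilde G=B(\theta-0)\big(I+\varpi(\Sigma_\theta-I)\big)E,\qquad \varpi=|m|(\theta(w)-\theta)\cosh u .
\]
Then $\tilde G$ is locally Lipschitz. On the cylinder $\C/2\pi i\Z$ we have $\tilde G^{-1}\bar\partial\tilde G=q=\sum q_\theta$, where the sum is over $\Theta/2\pi\Z$ and $q_\theta$ is supported in $\Omega_\theta$. Each $q_\theta$ is strictly triangular for the corresponding order $\prec$, and by \eqref{e:jump},
\[
|q_\theta|\le C|m|\cosh u\;g(u),\qquad |(\tilde G^{-1}G)^{\pm1}-I|\le Cg(u),\qquad g(u):=e^{C\eta-c|m|(\cosh u-1)} .
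\]
If $Y$ is periodic and $\bar\partial Y=Yq$ on an open set, then $\Psi=Y\tilde G^{-1}$ is holomorphic there, and $X=Y\tilde G^{-1}G$.

On bounded continuous matrix functions on the cylinder define
\[
\mathcal K_\theta Y(w)=\frac1\pi\int\frac{Y(w')q_\theta(w')}{e^{w-w'}-1}\,du'dv',\qquad\mathcal K=\sum\mathcal K_\theta ,
\]
so that $\bar\partial\mathcal K_\theta Y=Yq_\theta$. Let $\delta=1/(4n)$. Then $|e^{w-w'}-1|^{-1}\le C(1+|u-u'|^{\delta-1}|v-v'|^{-\delta})$, with $|v-v'|$ measured on the circle. Integrating first in $v'$ gives
\begin{equation}\label{e:Knorm}
\|\mathcal K_\theta\|\le C\sup_u\int g(u')\big(1+(|m|\cosh u')^\delta|u-u'|^{\delta-1}\big)du'\le C|m|^\delta e^{C\eta}.
\end{equation}

For (1), replace $q$ by $q1_{|u|>\rho}$. The bound \eqref{e:Knorm} improves by a factor $e^{-c|m|\rho^2}=e^{-cK^2h}$. For large $K$, the Neumann series gives a solution of $Y=I+\mathcal KY$ with $|Y-I|\le1/2$. Also $g\le1$ for $|u|>\rho$.

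For (2), triangularity gives $\mathcal K_\theta^n=0$. Take $Y=\sum_{j<n}\mathcal K_\theta^jI$, which is unipotent and bounded by $e^{Ch}$. Take $r_0$ so small that the discs are disjoint and each meets only one strip.

For (3), let $\theta'\not\equiv\theta$ modulo $2\pi$. On $\Omega_{\theta'}$ we have
\[
|\mathcal K_\theta Y|\le C\|Y\|\int g\le Ce^{C\eta}|m|^{-1/2}\|Y\|.
\]
Each nonzero term in the expansion of $\mathcal K^n$ has two consecutive factors which are different. Hence $\|\mathcal K^n\|\le Ce^{C\eta}|m|^{-1/4}\le1/2$, and $Y=(I-\mathcal K)^{-1}I$ exists and is $O(|m|^C)$. Since $\operatorname{tr}q=0$, the function $\det Y$ is holomorphic. It is bounded and tends to $1$ as $u\to+\infty$, so it equals $1$.
\end{proof}

By part (1), $\E_m$ is a holomorphic vector bundle on $\PP$. Since $\det B=1$, the function $\det(\Psi G)$ is holomorphic whenever the rows of $\Psi$ are sections, and it vanishes exactly where they fail to be a frame. Thus the determinant bundle of $\E_m$ is trivial.

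\subsection{Dependence on $m$}\label{s:dep}
We indicate the value of $m$ by a subscript. Let $m=m_0e^\sigma$. Then
\begin{equation}\label{e:Eshift}
\begin{split}
E_{m_0}(w+\sigma)^{-1}E_m(w)&=\diag\exp(-m_0s_je^{-w}\sinh\sigma-\alpha_j\sigma),\\
E_{m_0}(w-\sigma)^{-1}E_m(w)&=\diag\exp(-m_0\bar s_je^{w}\sinh\sigma+\alpha_j\sigma).
\end{split}
\end{equation}
The difference $\theta_m(w)-\theta_{m_0}(w\pm\sigma)$ is $O(|\sigma|)$, and it is zero for $\pm u\ge1+|\sigma|$. Consequently $y(w)\mapsto y(w+\sigma)$ identifies the sections of $\E_{m_0}$ and $\E_m$ near $\zeta=\infty$, and $y(w)\mapsto y(w-\sigma)$ identifies them near $\zeta=0$. Moreover, by \eqref{e:jump},
\begin{equation}\label{e:Gshift}
|G_{m_0}(w\pm\sigma)^{-1}G_m(w)|\le e^{Ch}\qquad\text{if }|\sigma|\le|m_0|^{-1}\text{ and }\pm u\ge0.
\end{equation}

Suppose that $\Psi$ is a frame of $\E_{m_0}$ over $\PP\setminus\{\infty\}$, and that $Q\Psi$ is a frame over $\PP\setminus\{0\}$, with $\det Q=1$. Then the global sections of $\E_m$ are
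\begin{equation}\label{e:sections}
y(w)=a(\zeta)\Psi(w-\sigma)=b(\zeta)(Q\Psi)(w+\sigma),
\end{equation}
where $a$ is holomorphic on $\C$, $b$ is holomorphic on $\PP\setminus\{0\}$, and
\begin{equation}\label{e:gamma}
a=b\gamma_\sigma,\qquad\gamma_\sigma=Q(w+\sigma)\Psi(w+\sigma)\Psi(w-\sigma)^{-1}.
\end{equation}
Let $\mathcal H_-$ be the space of $L^2$ row vectors on $|\zeta|=1$ having only negative Fourier modes. Let $\Pi_-$ be the orthogonal projection onto it, and put
\begin{equation}\label{e:toeplitz}
\T(\sigma)\colon\mathcal H_-\to\mathcal H_-,\qquad \T(\sigma)b=\Pi_-(b\gamma_\sigma).
\end{equation}
The symbol is holomorphic and invertible on $\C\setminus\{0\}$, and its determinant has winding number zero. Thus $\T$ is an entire family of Fredholm operators of index zero.

The kernel of $\T(\sigma)$ consists of the global sections of $\E_m$ vanishing at $\infty$. So $\T(\sigma)$ is invertible if $\E_m$ has a global frame. Conversely, if $\T(\sigma)$ is invertible, then inserting the matrix
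\begin{equation}\label{e:b}
b=I-\T(\sigma)^{-1}\Pi_-\gamma_\sigma
\end{equation}
into \eqref{e:sections} gives $n$ global sections which are independent at $\infty$. Their determinant $\det X$ is constant, so they form a global frame, and this frame is holomorphic in $\sigma$.

Apply this with $m_0>0$, $Q=I$, and $\Psi$ from Lemma \ref{l:frames}(3). By the analytic Fredholm theorem, $\E_m$ has a global frame, depending holomorphically on $m$, for all $m$ outside a discrete set.

\section{The resolvent kernel}\label{s:kernel}

\begin{prop}\label{p:kernel}
Suppose $\E_m$ has a global frame $\Psi$, and let $X=\Psi G$. Then $\lambda=im$ is not a resonance, and
\[
\|\chi R(\lambda)\chi\|_{L^2\to L^2}\le Ce^{C\eta}\sup|X|\,\sup|X^{-1}| .
\]
\end{prop}

\begin{proof}
Write $\theta_j=\arg(z-s_j)$ and $\vartheta_k=\arg(s_k-z')$. For almost every $(z,z')$, none of these angles is in $\Theta$ and no two agree modulo $2\pi$. For such points define a row vector $x(w)$ and a kernel $\mathcal G$ by
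\begin{align}
x_j(w)&=\sum_{k=1}^n\frac{\sin\pi\alpha_k}{4\pi^2}\tau(s_k,z')\int_{\Gamma_{\vartheta_k}}e(s_k-z',w')e^{\alpha_k(w'-i\vartheta_k)}\frac{[X(w')^{-1}X(w)]_{kj}}{e^{w'-w}-1}\,dw',\label{e:x}\\
\mathcal G(z,z')&=\frac{\tau(z,z')}{2\pi}K_0(m|z-z'|)+\sum_{j=1}^n\tau(z,s_j)\int_{\Gamma_{\theta_j}}e(z-s_j,w)e^{-\alpha_j(w-i\theta_j)}x_j(w)\,dw.\label{e:green}
\end{align}
Here $K_0(mr)=\frac12\int_{\Gamma_0}e(r,w)dw$ is the modified Bessel function. Two global frames differ by a constant left factor, so $\mathcal G$ does not depend on the frame.

\emph{Bounds.} Let $\alpha_*=\max\alpha_j<1$ and $d_{jk}=\dist(\theta_j-\vartheta_k,2\pi\Z)$. On the contours,
\[
|e^{w'-w}-1|^{-1}\le Cd_{jk}^{-1/4}\big(1+|u-u'|^{-3/4}\big).
\]
For bounded $r>0$, the function $e^{-cr\cosh u+\alpha_*|u|}$ has $L^1$ and $L^\infty$ norms $O(r^{-\alpha_*})$. Hence \eqref{e:phase} gives, for $z,z'$ in a bounded set,
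\[
|\mathcal G(z,z')|\le Ce^{C\eta}\sup|X|\sup|X^{-1}|\Big(|z-z'|^{-\alpha_*}+\sum_{j,k}d_{jk}^{-1/4}|z-s_j|^{-\alpha_*}|z'-s_k|^{-\alpha_*}\Big).
\]
The last factor is locally square integrable, so the Hilbert--Schmidt norm of $\chi\mathcal G\chi$ obeys the asserted bound.

For fixed $(z,z')$, a small change of $\varphi$ in the contours crosses neither a jump of $X$ nor a zero of $e^{w'-w}-1$. Thus the contours can be kept fixed locally in $m$, and $\chi\mathcal G\chi$ is holomorphic on the set of $m$ for which there is a global frame. By Section \ref{s:dep} this set is open and connected. It therefore suffices to show that $\mathcal G$ is the kernel of $(P+m^2)^{-1}$ for large positive $m$.

\emph{The differential equation.} Let $m>0$, so that the contours are horizontal, and fix $z'$. We have $x=\mathbf c\,\Psi G$, where the periodic row vector $\mathbf c(w)$ is a sum of Cauchy integrals, holomorphic off the lines $\Gamma_{\vartheta_k}$ and their translates. Let $g_j(z)$ be the $j$th term of the sum in \eqref{e:green}. Then
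\[
g_j(z)=\tau(z,s_j)e^{i\alpha_j\theta_j}\int_{\Gamma_{\theta_j}}e(z,w)\big[\mathbf c(w)\Psi(w)B(\theta_j)\big]_j\,dw.
\]
Away from the rays $s_j+(0,\infty)e^{i\theta}$, with $\theta\in\Theta$ or $\theta=\vartheta_k$, the factor in front is a gauge factor and the contour can be kept fixed locally in $z$. So $(P+m^2)g_j=0$ there. The expressions on the two sides of a ray continue real analytically across it. We check that the two continuations of $\mathcal G$ agree, away from the finitely many intersections of different lines.

Let $\theta\in\Theta$, and let $z$ and $s_l$ be as in \eqref{e:transport}. The terms which can jump at $z$ are those with $j=l$ or $j\prec l$. By \eqref{e:transport}, the continuation of their sum from the side $\pm$ is
\[
\int_{\Gamma_\theta}e(z,w)\big[\mathbf c(w)\Psi(w)B(\theta\pm0)T_\theta^\pm\big]_l\,dw
\]
times the gauge factor which equals $\tau(z,s_l)$ on the ray. The two expressions agree by \eqref{e:B}.

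Across $\Gamma_{\vartheta_k}$, the Plemelj formula shows that only the component $x_k$ jumps. The resulting jump of $g_k$ across $s_k+(0,\infty)e^{i\vartheta_k}$ is
\[
\frac{i\sin\pi\alpha_k}{\pi}K_0(m|z-z'|)
\]
times the gauge factor which equals $\tau(z,s_k)\tau(s_k,z')$ on the ray. The jump of the first term of \eqref{e:green} is $(e^{-i\pi\alpha_k}-e^{i\pi\alpha_k})K_0(m|z-z'|)/2\pi$ times the same factor. These cancel.

\emph{Behavior at the poles and at infinity.} The densities defining $\mathbf c$ are holomorphic and decay faster than any exponential in strips about their contours. Shifting each contour away from $w$ shows that $|\mathbf c(w)|=O(\min(1,e^u))$. Therefore, with constants depending on $m$ and $z'$,
\[
|g_j(z)|\le C\int e^{-m|z-s_j|\cosh u}e^{-\alpha_ju}\min(1,e^u)\,du\le Ce^{-m|z-s_j|}.
\]
In particular the intersection points outside $S\cup\{z'\}$ are removable, $(P+m^2)\mathcal G(\cdot,z')=\delta_{z'}$ on $\R^2\setminus S$, and $\mathcal G(\cdot,z')$ decays exponentially.

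Finally, $\mathcal G(\cdot,z')$ is bounded near each $s_j$. After a smooth change of gauge, separation of variables in polar coordinates $(r,\theta)$ about $s_j$ shows that it is a series in the regular solutions $I_{|l-\alpha_j|}(mr)e^{il\theta}$, $l\in\Z$. So it belongs locally to $\mathcal D$ there. These properties characterize the kernel of $(P+m^2)^{-1}$.
\end{proof}

Proposition \ref{p:kernel} and Lemma \ref{l:frames}(3) prove Theorem \ref{t:res}(3).

\section{Frames of controlled size}\label{s:frames}

Global frames need not exist, and they can be arbitrarily badly conditioned. In this section we show that both problems disappear if a pole of fixed order is allowed at one point.

\begin{prop}\label{p:frame}
Let $d=2n^2+1$. For every large $m$ there are a frame $\Psi$ of $\E_m$ over $\PP\setminus\{\infty\}$ and matrix Laurent polynomials $L(\zeta)$, $Q(\zeta)$ of degree at most $d$ such that:
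\begin{enumerate}
\item $\det(\Psi G)=1$ and $|\Psi G|\le e^{Ch}(1+|\zeta|)^{2n}$;
\item $Q(\zeta)\in SU(n)$ for $|\zeta|=1$, the matrix $Q\Psi$ is a frame over $\PP\setminus\{0\}$, and $|Q\Psi G|\le e^{Ch}$ for $u\ge-1$;
\item $\partial_w\Psi=L\Psi$, and the coefficients of $L$ are bounded by $e^{Ch}$.
\end{enumerate}
\end{prop}

Since $\E_m$ has degree zero, the Birkhoff--Grothendieck theorem provides a nonzero global section $y$. Normalize it by $\sup|yG|=1$. By \eqref{e:slow} and the Cauchy estimates, its derivatives in $w$ satisfy
\begin{equation}\label{e:deriv}
|y^{(j)}G|\le e^{Ch}e^{j|u|},\qquad 0\le j\le n.
\end{equation}
Put $\omega_0=1$ and
\[
\omega_k=y\wedge y'\wedge\dots\wedge y^{(k-1)},\qquad A_k=\log\sup_w e^{-n^2|u|}|\omega_kG|,\qquad 0\le k\le n.
\]
Then $A_0=0$ and $A_k\le Ch$. We will prove that $A_n\ge-Ch$, which says that $y,\dots,y^{(n-1)}$ are quantitatively independent.

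Use the frame of Lemma \ref{l:frames}(1) and the maximum principle on the two discs $\{\pm u>\rho\}$ in $\PP$. This shows that $\sup|yG|$, and the supremum defining $A_k$, are attained up to a constant factor on $|u|\le\rho+1$. Fix $R_0$, independent of $m$, with $R_0\ge\max(\rho+1,\varepsilon)$. Then $A_1\ge-C$.

\subsection{Lower bounds on circles}
The first lemma finds a circle on which $\omega_k$ is not small, inside any annulus of width $\varepsilon$. Near the real axis such an annulus is very thin, and the proof uses the fact that the jumps of $G$ matter only in small discs.

\begin{lem}\label{l:circle}
Let $R\ge R_0$ and $\omega_k\not\equiv0$. Every interval of length $\varepsilon$ in $[-R,R]$ contains a point $u$ such that
\[
\log|\omega_kG|(u+iv)\ge A_k-C_Rh\qquad\text{for all }v.
\]
\end{lem}

\begin{proof}
We first construct a subharmonic function $g$ on the cylinder with
\begin{equation}\label{e:gcompare}
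g=\log|\omega_kG|+O_R(h)\qquad\text{for }|u|\le R+2 .
\end{equation}
Let $\varepsilon_0>0$ be a small constant, chosen below. If $\varepsilon\ge\varepsilon_0$, fix a logarithm of $M$ and take $g=\log|\omega_kM^{-w/2\pi i}|$. Then \eqref{e:gcompare} follows from \eqref{e:Gsize}.

Suppose $\varepsilon<\varepsilon_0$. The set removed in Lemma \ref{l:frames}(1) lies in the discs $|w-i\theta|<\rho_1/2$, $\theta\in\Theta$, where $\rho_1=C\sqrt\varepsilon<r_0$. Let $g_{\rm out}$ and $g_\theta$ be the logarithms of the norms of the coordinate vectors of $\omega_k$ in the frames of Lemma \ref{l:frames}(1) and (2). They are subharmonic and equal to $\log|\omega_kG|+O(h)$. Where both are defined they differ by at most $C_1h$. Put
\[
g_1(w)=\mu\sum_{\theta\in\Theta/2\pi\Z}\log|e^w-e^{i\theta}|,\qquad\mu=\frac{4C_1h}{\log(1/\rho_1)} .
\]
Then $g_1=-4C_1h+O(\mu)$ near $|w-i\theta|=\rho_1$, and $g_1=O(\mu)$ near $|w-i\theta|=r_0$. Choose $\varepsilon_0$ so that these errors are less than $C_1h$. The function $g_\theta-2C_1h$ is then at least $g_{\rm out}+g_1$ near the first circle, and at most $g_{\rm out}+g_1$ near the second.

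Define $g$ to be $g_\theta-2C_1h$ inside the first circle, the maximum of the two functions between the circles, and $g_{\rm out}+g_1$ elsewhere. This is subharmonic and satisfies \eqref{e:gcompare}. It grows at most like $C(1+\mu)|u|$ at the ends of the cylinder, so its total Riesz mass is at most $C(1+\mu)$.

In either case, $g\le A_k+C_Rh$ on $|u|<R+2$, and $g\ge A_k-C_Rh$ at some point with $|u|\le R_0$. Let $\nu_g$ be the Riesz measure of $g$ restricted to $|u|\le R+1$. Use the Riesz decomposition on the annulus $|u|<R+2$. Evaluating the Green potential at the point just mentioned shows that the mass of $\nu_g$ is at most $C_Rh$. Harnack's inequality, applied to the part of the decomposition which is harmonic on $|u|<R+1$, then gives
\[
g(u+iv)\ge A_k-C_Rh-\int\log^+\frac1{|u-u'|}\,d\nu_g(w'),\qquad|u|\le R.
\]
The average of the last integral over an interval of length $\varepsilon$ is at most $C\log(2+1/\varepsilon)$ times the mass of $\nu_g$. This is $O_R(h)$ if $\varepsilon\ge\varepsilon_0$. If $\varepsilon<\varepsilon_0$, it is at most
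\[
C(1+\mu)\log(1/\varepsilon)\le C(\log|m|+h)\le Ch.\qedhere
\]
\end{proof}

\subsection{Irreducibility}
Let $0<k<n$. For a $k$-element set $I\subset\{1,\dots,n\}$, let $\mathbf e_I$ be the corresponding basis vector of $\bigwedge^k\C^n$, and let $s_I=\sum_{j\in I}s_j$. For $\theta\in\Theta$,
\begin{equation}\label{e:raise}
\mathbf e_I\Sigma_\theta^{\pm1}-\mathbf e_I\in\operatorname{span}\{\mathbf e_{I'}:s_{I'}-s_I\in(0,\infty)e^{i\theta}\}.
\end{equation}
For $0\ne\nu\in\bigwedge^k\C^n$ and $\theta\notin\Theta$, let $\supp_\theta\nu$ be the set of $I$ with $(\nu B(\theta))_I\ne0$. Define
\begin{equation}\label{e:H}
H_\nu(\vartheta)=\max\{-\re(s_Ie^{-i\vartheta}):I\in\supp_\theta\nu\},\qquad\text{where }\theta\notin\Theta,\ |\theta-\vartheta|\le\pi/2.
\end{equation}
This does not depend on the choice of $\theta$. Indeed, by \eqref{e:raise}, crossing a point of $\Theta$ at distance less than $\pi/2$ from $\vartheta$ changes only coefficients for which $-\re(s_Ie^{-i\vartheta})$ is below the maximum.

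\begin{lem}\label{l:irred}
If $\nu$ is a decomposable eigenvector of $M$, then $H_\nu$ is $2\pi$-periodic and $\int_0^{2\pi}H_\nu>0$.
\end{lem}

\begin{proof}
Periodicity follows from $B(\theta+2\pi)=M^{-1}B(\theta)D^{-1}$. Locally $H_\nu$ is the maximum of finitely many solutions of $H''+H=0$. So $H_\nu''+H_\nu$ is a nonnegative measure, and its mass over a period is $\int_0^{2\pi}H_\nu$.

Suppose the integral is zero. Then $H_\nu(\vartheta)=-\re(s_*e^{-i\vartheta})$ for some $s_*\in\C$. If $I\in\supp_\theta\nu$, then \eqref{e:H} gives $\re((s_I-s_*)e^{-i\vartheta})\ge0$ whenever $|\vartheta-\theta|\le\pi/2$. Hence $s_I-s_*\in[0,\infty)e^{i\theta}$. Since $\supp_\theta\nu$ is locally constant in $\theta$, this forces $s_I=s_*$.

By \eqref{e:raise}, it follows that $\nu B(\theta)=\nu$ for all $\theta$, and so $\nu\Sigma_\theta=\nu$ for all $\theta\in\Theta$. Also $\nu$ is an eigenvector of $\diag(e^{ts_j})$ for all $t$. The $k$-plane defined by $\nu$ is therefore invariant under all these matrices. As the $s_j$ are distinct, it is spanned by the $\mathbf e_j$ with $j$ in some set $I$. Choose $j\in I$ and $l\notin I$ with $|s_j-s_l|$ minimal. No pole lies between $s_j$ and $s_l$, so \eqref{e:adjacent} contradicts the invariance.
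\end{proof}

Let $\mathcal I_u$ be the segment $\{\re w=u,\ 0\le\theta(w)\le2\pi\}$, and let $\langle\cdot\rangle_u$ denote the mean over it. The next lemma says that if the direction of $\omega_k$ is nearly constant, then multiplication by $G$ expands $\omega_k$ on average.

\begin{lem}\label{l:expand}
There is $c_0>0$ with the following property. Suppose that $\omega_k$ does not vanish on $\mathcal I_u$, and that the curve $[\omega_k(w)]$, $w\in\mathcal I_u$, has Fubini--Study length at most $c_0$. Then
\[
\big\langle\log|\omega_kG|\big\rangle_u\ge\big\langle\log|\omega_k|\big\rangle_u+c_0|m||\sinh u|-C(h+|u|).
\]
\end{lem}

\begin{proof}
Each fixed point $[\nu]$ of $M$ in the Grassmannian has a neighborhood on which
\[
|(\nu'B(\theta))_I|\ge c|\nu'|\qquad\text{for all }\theta\in[0,2\pi]\setminus\Theta,\ I\in\supp_\theta\nu.
\]
Finitely many such neighborhoods cover the compact set of fixed points. The endpoints of our curve are related by $M$. By compactness, if $c_0$ is small then the whole curve lies in one of these neighborhoods. For the corresponding $\nu$, \eqref{e:xi} gives
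\[
\log|\omega_kG|\ge\log|\omega_k|+\max_{I\in\supp_{\theta(w)}\nu}\big(-\re(s_I\bar\xi)\big)-C(1+|u|).
\]
The number $\xi_0=\xi e^{-i\theta(w)}$ is constant on $\mathcal I_u$. It satisfies $|\xi_0|\ge|m||\sinh u|$, and $\re\xi_0\ge-Ch$ by \eqref{e:phase}. Choose $\xi_1$ with $\re\xi_1\ge0$ and $|\xi_1-\xi_0|\le Ch$. The maximum above is then at least $|\xi_1|H_\nu(\theta(w)+\arg\xi_1)-Ch$. Take the mean and apply Lemma \ref{l:irred}, noting that only finitely many $\nu$ occur.
\end{proof}

\subsection{The Wronskian}

\begin{lem}\label{l:wronskian}
We have $A_n\ge-Ch$.
\end{lem}

\begin{proof}
We know that $A_1\ge-C$ and $A_k\le Ch$. By induction it suffices to show that if $0<k<n$ and $\omega_k\not\equiv0$, then
\begin{equation}\label{e:convex}
A_{k-1}+A_{k+1}\ge2A_k-Ch.
\end{equation}
The function $J(u)=\langle\log|\omega_kM^{-w/2\pi i}|\rangle_u$ is the mean of a periodic subharmonic function, so it is convex. It differs from $\langle\log|\omega_k|\rangle_u$ by $O(1+|u|)$. By Lemma \ref{l:circle} with $R=R_0$, and by \eqref{e:Gsize}, there is $u_0\in[0,\varepsilon]$ with
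\begin{equation}\label{e:middle}
J(u_0)\ge A_k-C_2h .
\end{equation}

Let $K_1$ be a large constant, and define $u_1>\varepsilon$ by $\sinh u_1=K_1\varepsilon$. Lemma \ref{l:circle} gives points $u_\pm$ with $\pm u_\pm\in[u_1,u_1+\varepsilon]$ such that
\begin{equation}\label{e:outer}
\log|\omega_kG|\ge A_k-C_{K_1}h\qquad\text{on }\mathcal I_{u_+}\cup\mathcal I_{u_-}.
\end{equation}
These points are bounded in terms of $K_1$, so $|u_\pm|\le h$ for large $m$. If the length condition of Lemma \ref{l:expand} held on both segments, we would have
\[
J(u_\pm)\le A_k+C_3h-c_0K_1h .
\]
The constants $C_2$ and $C_3$ are independent of $K_1$. Fix $K_1>(C_2+C_3)/c_0$. Then the last inequality and \eqref{e:middle} contradict the convexity of $J$.

Thus the speed of $[\omega_k]$ is at least $c_0/2\pi$ at some point of $\mathcal I_{u_+}\cup\mathcal I_{u_-}$. Since $\omega_k'=\omega_{k-1}\wedge y^{(k)}$, this speed is $|\omega_{k-1}||\omega_{k+1}|/|\omega_k|^2$. At the same point $|G^{\pm1}|\le e^{Ch}$ by \eqref{e:Gsize}. Together with \eqref{e:outer}, this gives \eqref{e:convex}.
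\end{proof}

\subsection{Proof of Proposition \ref{p:frame}}
Let $\Psi_0$ have rows $\zeta^ny^{(j)}$, $0\le j<n$. By \eqref{e:deriv}, these are sections over $\C$ and $|\Psi_0G|\le e^{Ch}(1+|\zeta|)^{2n}$. So $\det(\Psi_0G)$ is a polynomial of degree at most $2n^2$. By Lemma \ref{l:wronskian} it can be written
\[
\det(\Psi_0G)=c_*\prod_i\ell_i(\zeta),\qquad\ell_i(\zeta)=\frac{\zeta-\zeta_i}{1+|\zeta_i|},\qquad|c_*|\ge e^{-Ch}.
\]

We remove the zeros one at a time. The rows are dependent in the fiber at $\zeta_1$. After multiplication on the left by a constant matrix in $SU(n)$, the first row $y_1$ vanishes there. Replace it by $y_1/\ell_1$. We claim that the bound $e^{Ch}(1+|\zeta|)^{2n}$ persists, with a larger $C$.

Outside the chordal disc of radius $c/|m|$ about $\zeta_1$ we have $|\ell_1|\ge c'/|m|$, so the claim holds there. On a neighborhood of that disc there is a frame with $|X^{\pm1}|\le e^{Ch}$. This follows from Lemma \ref{l:frames}(1) if $|\log|\zeta_1||>R_0$, and from \eqref{e:slow} otherwise. Apply the maximum principle to the coordinates in this frame of $y_1/\ell_1$ if $|\zeta_1|\le1$, and of $\zeta^{-2n}y_1/\ell_1$ if $|\zeta_1|>1$. This proves the claim.

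After at most $2n^2$ steps the determinant is $c_*$. Dividing one row by $c_*$ gives a frame $\Psi$ satisfying (1).

The rows of $\zeta^{-2n}\Psi$ are sections over $\PP\setminus\{0\}$, with determinant $\zeta^{-2n^2}$. Remove this zero at $\infty$ in the same way: use a constant matrix in $SU(n)$ to make the first row vanish at $\infty$, and then multiply that row by $\zeta$. After $2n^2$ steps we obtain a frame $Q\Psi$ over $\PP\setminus\{0\}$, where $Q$ is a Laurent polynomial of degree at most $d$ with values in $SU(n)$ on the unit circle. The bound in (2) follows from (1) for $-1\le u\le R_0$. For $u\geq R_0$ it follows from the maximum principle and Lemma \ref{l:frames}(1).

Finally, $L=\Psi'\Psi^{-1}=(\Psi'G)(\Psi G)^{-1}$ is periodic and holomorphic. By (1), \eqref{e:slow} and the Cauchy estimates, $|L|\le e^{Ch}e^{d|u|}$. This gives (3). \qed

\section{The resolvent estimate}\label{s:res}

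\subsection{A finite-dimensional family}
Let $\mathcal P$ be the set of all pairs $p=(L,Q)$ of $n\times n$ Laurent polynomials of degree at most $d$ such that $Q\in SU(n)$ on the unit circle. This is a real algebraic subset of a fixed Euclidean space. For $p\in\mathcal P$, take any invertible solution of $\partial_w\Psi=L\Psi$, and define $\gamma_{\sigma,p}$ and $\T(\sigma,p)$ by \eqref{e:gamma} and \eqref{e:toeplitz}. The symbol is periodic and does not depend on the solution chosen. As before, $\T(\cdot,p)$ is an entire Fredholm family. Put
\[
\mathcal Z=\{p\in\mathcal P:\T(\sigma,p)\text{ is not invertible for any }\sigma\in\C\}.
\]

We use the following form of the {\L}ojasiewicz inequality \cite{ho}. If $f$ is a real polynomial on $\R^D$ with real zero set $Z$, then there are $c,C>0$ such that
\begin{equation}\label{e:loj}
|f(p)|\ge c\,\min(1,\dist(p,Z))^C(1+|p|)^{-C},\qquad p\in\R^D .
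\end{equation}
The minimum is understood to be $1$ if $Z$ is empty.

\begin{lem}\label{l:alg}
There are $N_0$ and $C$, depending only on $n$, with the following property. Let $0<\delta<1/2$, and let $p\in\mathcal P$ satisfy $|p|\le1/\delta$ and $\dist(p,\mathcal Z)\ge\delta$. Then there are $r\in[\delta^C,\delta]$ and a holomorphic function $F$ on $|\sigma|\le r$ such that:
\begin{enumerate}
\item $|F|\le C$, the function $F$ has at most $N_0$ zeros counted with multiplicity, and $|F|\ge\delta^C$ on $|\sigma|=r$;
\item $\|\T(\sigma,p)^{-1}\|\le C/|F(\sigma)|$ wherever $F(\sigma)\neq0$;
\item $|\gamma_{\sigma,p}^{\pm1}|\le C$ for $|u|\le1$ and $|\sigma|\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $g_\sigma=\Psi(w+\sigma)\Psi(w-\sigma)^{-1}$ solves
\[
\partial_\sigma g_\sigma=L(w+\sigma)g_\sigma+g_\sigma L(w-\sigma),\qquad g_0=I.
\]
Hence $\gamma_{\sigma,p}=Q+O(|\sigma|/\delta)$ for $|u|\le1$ and $|\sigma|\le r_1:=c\delta$. This gives (3) for any $r\le r_1$. It also shows that each Taylor coefficient of $\gamma_{\sigma,p}$ at $\sigma=0$ is a Laurent polynomial in $\zeta$ whose coefficients are polynomials in $p$.

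Let $\mathcal A(\sigma)=\T(\bar\sigma,p)^*\T(\sigma,p)$. Write it as a block matrix $(\mathcal A_{ij})$ for the splitting of $\mathcal H_-$ into the modes $\zeta^{-1},\dots,\zeta^{-d}$ and the remaining modes. Since $Q$ is unitary and has degree at most $d$, the operator $\T(0,p)$ is isometric on the second summand. So $\mathcal A_{22}(0)=I$, and $\|\mathcal A_{22}(\sigma)-I\|\le1/2$ for $|\sigma|\le r_1$ if $c$ is small. Define
\[
F(\sigma)=\det\big(\mathcal A_{11}-\mathcal A_{12}\mathcal A_{22}^{-1}\mathcal A_{21}\big)=\sum_{k\geq0} f_k(p)\sigma^k .
\]
Then $|F|\le C$. The operator $\mathcal A(\sigma)$ is invertible exactly when $F(\sigma)\ne0$, and in that case $\|\mathcal A^{-1}\|\le C/|F|$. As $\T$ has index zero, (2) follows.

The Taylor coefficients of $\mathcal A$ are banded matrices. Expanding $\mathcal A_{22}^{-1}$ in a Neumann series therefore shows that each $f_k$ is a polynomial in the real and imaginary parts of $p$. By Hilbert's basis theorem, $f_0,\dots,f_{N_0}$ generate the ideal of all the $f_k$, for some $N_0\ge1$. If they vanish at a point $p'\in\mathcal P$, then $\T(\sigma,p')$ fails to be invertible for all small real $\sigma$. The analytic Fredholm theorem then gives $p'\in\mathcal Z$. Apply \eqref{e:loj} to the sum of $|f_0|^2,\dots,|f_{N_0}|^2$ and the squares of the equations defining $\mathcal P$. With $c_k=|f_k(p)|r_1^k$, we obtain
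\[
\max_{k\le N_0}c_k\ge\delta_1:=\delta^C,\qquad\text{and}\qquad c_k\le C_4\ \text{ for all }k.
\]

If $\varrho\le\delta_1/(8C_4)$, then $\sum_{k>N_0}c_k\varrho^k\le\frac14\max_{k\le N_0}c_k\varrho^k$. Two nonzero terms $c_k\varrho^k$ and $c_l\varrho^l$ are within a factor $4N_0$ of each other only for $\log\varrho$ in an interval of bounded length. So there is $\varrho\in[c\delta_1,\delta_1/(8C_4)]$ for which one term, of index at most $N_0$, is at least twice the sum of all the others. That term is at least $\delta_1\varrho^{N_0}$. Rouch\'e's theorem gives (1) with $r=\varrho r_1$.
\end{proof}

\subsection{Distance from the degenerate set}
Fix a large $m_0$, let $h=h(im_0)$, and let $\Psi$ and $p=(L,Q)$ be given by Proposition \ref{p:frame}. We show that $p$ is not too close to $\mathcal Z$ by rotating $\lambda$ back to the real axis, where a good global frame is known.

\begin{lem}\label{l:dist}
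We have $\dist(p,\mathcal Z)\ge e^{-Ch}$.
\end{lem}

\begin{proof}
Choose a purely imaginary $\sigma_*$ so that $m_*=m_0e^{\sigma_*}$ has argument $\pi/2$. By Lemma \ref{l:frames}(3), $\E_{m_*}$ has a global frame $\Psi_*$ with $|X_*^{\pm1}|\le|m_0|^C$. As in \eqref{e:sections},
\[
\Psi_*(w)=a_*(\zeta)\Psi(w-\sigma_*)=b_*(\zeta)(Q\Psi)(w+\sigma_*),\qquad\gamma_{\sigma_*,p}=b_*^{-1}a_* ,
\]
where $a_*$ is holomorphic and invertible on $\C$, and $b_*$ is holomorphic and invertible on $\PP\setminus\{0\}$. By \eqref{e:Gsize}, the matrices $\Psi^{\pm1}$ and $\Psi_*^{\pm1}$ are $O(e^{Ch})$ on bounded parts of the line $u=0$. Since $\sigma_*$ is imaginary and bounded, it follows that $|a_*^{\pm1}|+|b_*^{\pm1}|\le e^{Ch}$ on $|\zeta|=1$.

Let $\tilde p=(\tilde L,\tilde Q)\in\mathcal P$ with $|\tilde p-p|\le e^{-C_5h}$. Solve $\tilde\Psi'=\tilde L\tilde\Psi$ with $\tilde\Psi(0)=\Psi(0)$. The matrix $W=\Psi^{-1}\tilde\Psi$ satisfies $W'=\Psi^{-1}(\tilde L-L)\Psi W$ and $W(0)=I$. So, for large $C_5$, we have $W=I+O(e^{(C-C_5)h})$ on bounded parts of $u=0$. Consequently
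\[
\gamma_{\sigma_*,\tilde p}=b_*^{-1}(I+\Xi)a_*,\qquad\sup_{|\zeta|=1}|\Xi|\le\tfrac12 .
\]
If $\T(\sigma_*,\tilde p)b=0$, then $b_1=bb_*^{-1}$ lies in $\mathcal H_-$ and satisfies $b_1+\Pi_-(b_1\Xi)=0$. Hence $b=0$. Thus $\T(\sigma_*,\tilde p)$ is invertible, and $\tilde p\notin\mathcal Z$.
\end{proof}

\subsection{Proof of Theorem \ref{t:res}}
It remains to prove (1) and (2). On compact subsets of $\Lambda$ they follow from meromorphy. So let $\lambda_0=im_0$ be large, and take the constant $\Phi$ of Section \ref{s:pre} large enough to cover a neighborhood of the given sector.

By Proposition \ref{p:frame} and Lemma \ref{l:dist}, we may apply Lemma \ref{l:alg} with $\delta=e^{-Ch}\le|m_0|^{-1}$. Let $|\sigma|\le r$ and $F(\sigma)\ne0$. The formulas \eqref{e:sections} and \eqref{e:b} give a global frame of $\E_m$, $m=m_0e^\sigma$, for which $a$ and $b$ have $L^2$ norms $O(1/|F(\sigma)|)$ on the unit circle. By Cauchy's formula the same bound holds pointwise for $a$ on $u\le-1$ and for $b$ on $u\ge1$. By $a=b\gamma_\sigma$, Lemma \ref{l:alg}(3) and the maximum principle, it holds for $a$ on $u\le1$ and for $b$ on $u\ge-1$.

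Use the first expression in \eqref{e:sections} for $u\le0$ and the second for $u\ge0$. Proposition \ref{p:frame} and \eqref{e:Gshift} then give
\[
\sup|X|\le e^{Ch}/|F(\sigma)|.
\]
Letting $u\to+\infty$ in \eqref{e:Eshift} shows that $\det X=e^{-\sigma\sum\alpha_j}$. Hence $|X^{-1}|\le C|X|^{n-1}$, and by Proposition \ref{p:kernel},
\begin{equation}\label{e:RF}
\|\chi R(\lambda_0e^\sigma)\chi\|\le e^{C_\chi h}|F(\sigma)|^{-n},\qquad|\sigma|\le r .
\end{equation}

Both $F$ and $r$ are independent of $\chi$. So the orders of the poles of $R(\lambda_0e^\sigma)$ in $|\sigma|\le r$ add up to at most $N=nN_0$. Since $r\ge e^{-Ch}$, this proves (1). List these poles as $\sigma_j$, repeated according to their orders. The function $\prod_j(\sigma-\sigma_j)\,\chi R(\lambda_0e^\sigma)\chi$ is holomorphic in the disc. By \eqref{e:RF} it is bounded by $e^{C_\chi h}$ on the boundary, with a larger $C_\chi$, and hence also at $\sigma=0$. As $|\sigma_j|\ge c\dist(\lambda_0,\mathcal R)/|\lambda_0|$, this proves (2). \qed

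\section{Wave expansions}\label{s:wave}

\subsection{Proof of Theorem \ref{t:wave}}
Apply Theorem \ref{t:res} with $\Phi=3\pi$, and let $\lambda_j$ be the resonances with $|\lambda_j|\ge2$ and $|\arg\lambda_j|\le2\pi$. By the low energy results of \cite{cdy1}, there are only finitely many other resonances in this sector. Note that $h$ is Lipschitz on sectors.

\emph{The clusters.} By Theorem \ref{t:res}(1), the discs $D(\lambda_j,ce^{-Ch(\lambda_j)})$ overlap at most $N$ times. Comparing with an integral, and using $e^{h}\ge|\lambda|$, we find for large $C_6$ that
\begin{equation}\label{e:sum}
\sum_je^{-C_6h(\lambda_j)}\le C\int_{|\lambda|\ge1,\,|\arg\lambda|\le3\pi}e^{(2C-C_6)h(\lambda)}\,d\!\re\lambda\,d\!\im\lambda<\infty .
\end{equation}
Let $D_j=D(\lambda_j,e^{-C_6h(\lambda_j)})$. If $C_6$ is large, a connected union of $N+1$ of these discs would lie in one of the discs of Theorem \ref{t:res}(1), which is impossible. So each connected component of $\bigcup D_j$ consists of at most $N$ discs. By \eqref{e:res},
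\begin{equation}\label{e:outside}
\|\chi R(\lambda)\chi\|\le e^{C_\chi h(\lambda)}\qquad\text{for large }\lambda\notin\textstyle\bigcup D_j\text{ with }-\tfrac{7\pi}8\le\arg\lambda\le\tfrac{15\pi}8 .
\end{equation}
In this sector $h(\lambda)\le C(\log(2+|\lambda|)+|\im\lambda|)$.

By \eqref{e:sum} and the Borel--Cantelli lemma, for almost every $\psi$ the rays $\arg\lambda=-\psi$ and $\arg\lambda=2\pi-\psi$ contain no resonances and meet only finitely many $D_j$. Fix such a $\psi$. For each component of $\bigcup D_j$ lying between the rays, take the centers of its discs as a cluster. Let each of the finitely many remaining resonances between the rays be a cluster by itself.

\emph{Absolute convergence.} By Theorem \ref{t:res}(3), on all but finitely many of these components we have $\im\lambda<0$ and $h(\lambda)\le C|\im\lambda|$. Write the sum of the residues in such a component as an integral over its boundary. By \eqref{e:outside}, if $\lambda_j$ belongs to the component, then the norm of this sum is at most
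\[
Ce^{(C_\chi-ct)h(\lambda_j)},\qquad t\ge t_0.
\]
For large $t_0$ this is summable by \eqref{e:sum}. On the two rays, $\chi R(\lambda)\chi$ is bounded near zero by \cite{cdy1}, and it is $O(e^{C|\im\lambda|})$ at infinity by \eqref{e:outside}. So the integral in \eqref{e:main} converges absolutely as well. These estimates allow additional powers of $\lambda$ if $t_0$ is increased, which justifies Remark 2.

\emph{The identity.} Both sides of \eqref{e:main} are now bounded operators, so it suffices to apply them to $f\in C_c^\infty(\R^2\setminus S)$. By the spectral theorem,
\[
\chi U(t)\chi f=\frac1{2\pi}\int_{\im\lambda=1}e^{-it\lambda}\chi R(\lambda)\chi f\,d\lambda,\qquad t>0.
\]
For every $K$, the identity
\[
R(\lambda)\chi f=-\sum_{k<K}\lambda^{-2k-2}P^k\chi f+\lambda^{-2K}R(\lambda)P^K\chi f
\]
continues to $\Lambda$. Apply \eqref{e:outside} with a cutoff equal to $1$ on the support of $\chi$, and take $K$ large. This gives
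\begin{equation}\label{e:smooth}
\|\chi R(\lambda)\chi f\|\le C_f|\lambda|^{-2}e^{C_\chi|\im\lambda|}
\end{equation}
on the set in \eqref{e:outside}.

By \eqref{e:sum}, there are radii $r_k\to\infty$ such that $\{|\lambda|=r_k\}$ meets no $D_j$. Apply the residue theorem to the region
\[
\{0<|\lambda|<r_k,\ -\psi<\arg\lambda<2\pi-\psi,\ \im\lambda<1\},
\]
with its boundary oriented clockwise. There is no contribution from the origin, because $\chi R\chi$ is bounded there. For $t\ge t_0\ge C_\chi$, the two arcs contribute $O(1/r_k)$ by \eqref{e:smooth}. No cluster is divided by the arcs. Letting $k\to\infty$ gives \eqref{e:main}.

If $\beta$ is half an odd integer, then $R(e^{2\pi i}\lambda)=R(\lambda)$, and the integral vanishes. \qed

\subsection{Proof of Corollary \ref{c:complete}}
The range of each residue in \eqref{e:main} is spanned by functions $\chi\phi$, with $\phi$ a generalized resonant state. This gives (1). Under the hypothesis of (2), the function
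\[
\chi R(\lambda)\chi f=\int_0^\infty e^{it\lambda}\chi U(t)\chi f\,dt
\]
extends to an entire function of $\lambda\in\C$. Every term on the right of \eqref{e:main} therefore annihilates $f$. \qed

\subsection{Proof of Corollary \ref{c:strips}}
Place a pole of flux $1/2$ at each endpoint of each segment. The gauge factor is single-valued on $\R^2\setminus\mathcal O$ and changes sign across $\mathcal O$. Conjugating by it, as in \cite[Section 2]{cdy1}, turns $P$ into the operator $\tilde P$ with quadratic form $\int|\nabla g|^2$ on
\[
\{g\in H^1(\R^2\setminus\mathcal O):g_+=-g_-\text{ on }\mathcal O\}.
\]
Here $g_\pm$ are the traces from the two sides, and we have used that the endpoints have capacity zero.

Let $\Pi_e$ and $\Pi_o$ project onto the functions which are even and odd under reflection in the line containing $\mathcal O$. The even elements of the form domain above are exactly the even elements of $H^1_0(\R^2\setminus\mathcal O)$. Its odd elements are exactly the odd elements of $H^1(\R^2\setminus\mathcal O)$. The odd part of the Dirichlet Laplacian and the even part of the Neumann Laplacian agree with those of the free Laplacian. Hence the resolvents satisfy
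\[
R_D=\tilde R\,\Pi_e+R_{\rm free}\Pi_o,\qquad R_N=\tilde R\,\Pi_o+R_{\rm free}\Pi_e ,
\]
and the same identities hold for the wave propagators.

The free cutoff resolvent has no poles on $\Lambda$. In each sector it is $O(|\log\lambda|)$ at zero, and $O(e^{C\eta})$ at infinity by the bound on $K_0$ in Section \ref{s:kernel}. The contour argument above therefore gives \eqref{e:main} for the free Laplacian, with no residues. It is enough to treat even cutoffs $\chi$, which commute with $\Pi_e$ and $\Pi_o$. Adding the expansions of the two parts proves the corollary. \qed

\end{document}
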